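\documentclass[reqno, a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hmargin=2.5cm, vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\mfd}{\mathbf{d}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\tta}{\tilde{\tau}}
\newcommand{\wtg}{\widetilde{G}}
\newcommand{\wth}{\widetilde{H}}
\newcommand{\ovom}{\overline{\Omega}}
\newcommand{\loc}{\textnormal{loc}}

\begin{document}
\title[Least energy solutions to the Lane-Emden system]{A short proof of the blow-up theorem for least energy solutions to the Lane-Emden system}
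\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider least energy solutions of
\[-\Delta u = v^p, \quad -\Delta v = u^q \quad \text{in } \Omega, \qquad u = v = 0 \quad \text{on } \pa\Omega,\]
where $\Omega \subset \R^n$, $n \ge 3$, is a smooth bounded domain and $(p,q)$ tends to the critical hyperbola.
Their blow-up rate, location and profile were found by Guerra for convex $\Omega$ and $p \ge 1$, and by Choi and Kim in general.
The general proof is long, splits into several ranges of $p$, and is partly computer-assisted.
We give a short proof of the whole theorem.
The decay estimate comes from a weighted supremum norm, and boundary blow-up is excluded, for all $p$ and $n$ at once, by the Hopf lemma and a Pohozaev identity on $\pa\Omega$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a smooth bounded domain in $\R^n$ with $n \ge 3$. The subject of this paper is the Lane-Emden system
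\begin{equation}\label{eq-main}
\begin{cases}
-\Delta u = v^p &\text{in } \Omega,\\
-\Delta v = u^q &\text{in } \Omega,\\
u, v > 0 &\text{in } \Omega,\\
u = v = 0 &\text{on } \pa \Omega,
\end{cases}
\end{equation}
whose solutions are always understood to lie in $C^2(\Omega) \cap C^1(\ovom)$.

\subsection{Brief history and motivation}
Fix $p \in (\frac{2}{n-2}, \frac{n+2}{n-2}]$ and define $q_{\ep}$ for small $\ep \ge 0$ by
\begin{equation}\label{eq-pq}
\frac{1}{p+1} + \frac{1}{q_{\ep}+1} = \frac{n-2}{n} + \ep.
\end{equation}
The pair $(p,q_0)$ lies on the critical hyperbola, where \eqref{eq-main} has no solution if $\Omega$ is star-shaped \cite{M, V}.
For small $\ep > 0$, system \eqref{eq-main} with $q = q_{\ep}$ has a least energy solution $(u_{\ep}, v_{\ep})$, that is, a solution for which
\[m_{\ep} := \int_{\Omega} u_{\ep}^{q_{\ep}+1} dx = \int_{\Omega} \nabla u_{\ep} \cdot \nabla v_{\ep}\, dx = \int_{\Omega} v_{\ep}^{p+1} dx\]
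is smallest. (The energy of a solution is $\frac{2}{n} - \ep$ times this quantity.)
The first component of any such solution minimizes
\begin{equation}\label{eq-quot}
Q_{\ep}(u) = \big(\|\Delta u\|_{L^{(p+1)/p}} \big/ \|u\|_{L^{q_{\ep}+1}}\big)^{\frac{p+1}{p}}
\end{equation}
over the nonzero functions in $W^{2,(p+1)/p}(\Omega) \cap W_0^{1,(p+1)/p}(\Omega)$; see \cite{W, BMR}.
Let $S > 0$ be the infimum of $Q_0$ over $C_c^{\infty}(\R^n) \setminus \{0\}$, and put
\[m = S^{\frac{p(q_0+1)}{pq_0-1}}.\]

To describe the limit $\ep \to 0$, let $\Gamma(x) = c_n|x|^{2-n}$ with $c_n^{-1} = (n-2)|\Sph^{n-1}|$.
Let $G(x,y) = \Gamma(x-y) - H(x,y)$ be the Green's function of $-\Delta$ in $\Omega$, and $\tau(x) = H(x,x)$ the Robin function.
For $p < \frac{n}{n-2}$, let $\wtg(\cdot,y)$ solve
\[-\Delta_x \wtg(x,y) = G^p(x,y) \quad \text{in } \Omega, \qquad \wtg(x,y) = 0 \quad \text{on } \pa\Omega,\]
let $\wth$ be its regular part, defined in \eqref{eq-wth}, and set $\tta(x) = \wth(x,x)$.
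The following theorem is due to Guerra \cite{G} for convex domains and $p \ge 1$, and to Choi and Kim \cite[Theorem B]{CK} in general.

\begin{thmx}\label{thm-main}
Let $\Omega$ be any smooth bounded domain in $\R^n$, $n \ge 3$, and let $p \in (\frac{2}{n-2}, \frac{n+2}{n-2}]$.
Let $(u_{\ep}, v_{\ep})$ be least energy solutions to \eqref{eq-main} with $q = q_{\ep}$, and write $M_{\ep} = \max_{\Omega} u_{\ep} = u_{\ep}(x_{\ep})$.
Every sequence $\ep \to 0$ has a subsequence along which
\[M_{\ep} \to \infty, \quad x_{\ep} \to x_0 \in \Omega \quad \text{and} \quad u_{\ep} \to 0 \quad \text{in } C_{\loc}(\ovom \setminus \{x_0\}).\]
Moreover, there is a positive solution $(U_0,V_0)$ of
\begin{equation}\label{eq-entire}
\begin{cases}
-\Delta U_0 = V_0^p,\ -\Delta V_0 = U_0^{q_0} &\text{in } \R^n, \\
U_0(x), V_0(x) \to 0 &\text{as } |x| \to \infty,\\
U_0(0) = 1 = \max_{\R^n} U_0,
\end{cases}
\end{equation}
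for which $A := \int_{\R^n} U_0^{q_0} dx$ and $L := \lim_{|x| \to \infty} |x|^{n-2} V_0(x)$ are finite and positive, and the following hold along the subsequence.

\medskip \noindent \textnormal{(1)} The point $x_0$ is a critical point of $\tau$ if $p \ge \frac{n}{n-2}$, and of $\wth(\cdot,x_0)$ if $p < \frac{n}{n-2}$.

\medskip \noindent \textnormal{(2)} The blow-up rate is given by
\[\begin{cases}
\displaystyle \ep M_{\ep}^{\frac{n}{(n-2)p-2}+1} \to \frac{n-2}{nm}\, A \|V_0\|_{L^p(\R^n)}^p \tau(x_0) &\text{if } p > \frac{n}{n-2}, \\[2mm]
\displaystyle \frac{\ep M_{\ep}^{\frac{n}{n-2}+1}}{\log M_{\ep}} \to \frac{p+1}{nm}\, |\Sph^{n-1}| L^{\frac{n}{n-2}} A\, \tau(x_0) &\text{if } p = \frac{n}{n-2}, \\[3mm]
\displaystyle \ep M_{\ep}^{p+1} \to \frac{1}{(q_0+1)m}\, A^{p+1} \tta(x_0) &\text{if } p < \frac{n}{n-2},
\end{cases}\]
and each of these limits is positive.

\medskip \noindent \textnormal{(3)} In $C^1_{\loc}(\ovom \setminus \{x_0\})$, we have $M_{\ep} v_{\ep} \to A\, G(\cdot,x_0)$ and
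\[\begin{cases}
\displaystyle M_{\ep}^{\frac{n}{(n-2)p-2}} u_{\ep} \to \|V_0\|_{L^p(\R^n)}^p G(\cdot,x_0) &\text{if } p > \frac{n}{n-2}, \\[2mm]
\displaystyle \frac{M_{\ep}^{\frac{n}{n-2}}}{\log M_{\ep}}\, u_{\ep} \to \frac{p+1}{n-2}\, |\Sph^{n-1}| L^{\frac{n}{n-2}} G(\cdot,x_0) &\text{if } p = \frac{n}{n-2}, \\[3mm]
\displaystyle M_{\ep}^p u_{\ep} \to A^p \wtg(\cdot,x_0) &\text{if } p < \frac{n}{n-2}.
\end{cases}\]
\end{thmx}

\begin{rem}
(1) Some constants are misprinted in \cite{G, CK}, as Kim and Moon have pointed out \cite[Remark 1.6 (4)]{KM}.
In (2), the exponent of $S$ is inverted there and numerical factors are missing. In the case $p = \frac{n}{n-2}$, the factor $|\Sph^{n-1}|$ is missing from both (2) and (3).
We state and prove the correct values. They agree with those in \cite[Theorems 1.3 and 1.4]{KM}, where the small parameter equals $n\ep$.

\medskip \noindent (2) As in \cite{CK}, the proof only requires $\pa\Omega$ to be of class $C^2$.
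\end{rem}

The proof in \cite{CK} has two hard parts.
The first is a decay estimate for the rescaled solutions. For $p < 1$ it is obtained by a bootstrap with the doubly weighted Hardy-Littlewood-Sobolev inequality, and for $p \ge 1$ it is taken from \cite{G}.
The second is the proof that $x_0 \notin \pa\Omega$. There the solutions are expanded on small spheres around $x_{\ep}$, separately for $p$ greater than, equal to and less than $\frac{n}{n-2}$.
The last case also needs a sharp lower bound for a derivative of $\wth$ near $\pa\Omega$.
That bound is reduced to inequalities between integrals over a half-space, some of which are verified by computer for $5 \le n \le 99$.
We are not aware of a later proof for non-convex domains.

Our purpose is to prove Theorem \ref{thm-main} without any of this.
Besides standard linear theory, we use only the variational characterization \eqref{eq-quot}, the Hardy-Littlewood-Sobolev inequality without weights, and the classical bounds \eqref{eq-G1}--\eqref{eq-G2} for $G$.
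No symmetry, uniqueness or Liouville theorem for the system is needed.

\subsection{Statement of the main theorems}
Each of the two hard parts is replaced by a statement with a short proof. Set
\[\alpha_{\ep} = \frac{2(p+1)}{pq_{\ep}-1}, \quad \beta_{\ep} = \frac{2(q_{\ep}+1)}{pq_{\ep}-1}, \quad \lambda_{\ep} = M_{\ep}^{1/\alpha_{\ep}}, \quad \Omega_{\ep} = \lambda_{\ep}(\Omega - x_{\ep}),\]
and
\begin{equation}\label{eq-UV}
U_{\ep}(x) = \lambda_{\ep}^{-\alpha_{\ep}} u_{\ep}(x_{\ep} + \lambda_{\ep}^{-1}x), \qquad V_{\ep}(x) = \lambda_{\ep}^{-\beta_{\ep}} v_{\ep}(x_{\ep} + \lambda_{\ep}^{-1}x).
\end{equation}
This pair solves \eqref{eq-main} in $\Omega_{\ep}$, and $U_{\ep}(0) = 1 = \max U_{\ep}$. We extend it by zero to $\R^n$.

\begin{thm}\label{thm-dec}
In the setting of Theorem \ref{thm-main}, every sequence $\ep \to 0$ has a subsequence along which
\begin{equation}\label{eq-dec}
U_{\ep}^{q_{\ep}}(x) \le C(1+|x|)^{-n-1} \quad \text{and} \quad V_{\ep}(x) \le C(1+|x|)^{2-n} \quad \text{in } \R^n.
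\end{equation}
\end{thm}

The second statement involves neither the energy nor the critical hyperbola. We write $\mfd(x) = \textnormal{dist}(x,\pa\Omega)$.

\begin{thm}\label{thm-bdry}
Let $p > 0$, $x_0 \in \ovom$, and let $(u_k,v_k)$ solve \eqref{eq-main} with $q = q_k > 0$. Suppose that

\medskip \noindent \textnormal{(i)} $u_k^{q_k} / \int_{\Omega} u_k^{q_k} dx$ converges weakly to the Dirac mass at $x_0$, as measures on $\ovom$;

\medskip \noindent \textnormal{(ii)} for each $\rho > 0$ there is $C_{\rho}$ such that $u_k^{q_k} \le C_{\rho} \int_{\Omega} u_k^{q_k} \mfd\, dx$ in $\Omega \setminus B(x_0,\rho)$ for all large $k$.

\medskip \noindent Then $x_0 \in \Omega$.
\end{thm}

\subsection{Ideas behind the main theorems}
We describe the two arguments in turn.

\medskip \noindent
\textbf{$\star$ Theorem \ref{thm-dec}: Decay of the rescaled solutions}

\medskip
The limit of $(U_{\ep},V_{\ep})$ takes up all the energy, so $|x|^{\alpha_{\ep}} U_{\ep}$ is small for large $|x|$.
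Let $N = \sup |x|^{\theta} U_{\ep}$, and write $U_{\ep}^{q_{\ep}} = U_{\ep}^{q_{\ep}-1/p}\, U_{\ep}^{1/p}$.
We bound the first factor by the smallness just mentioned and the second by $N$.
Convolving twice with $\Gamma$ then gives $N \le C + \frac{1}{2}N$. Only powers of $|x|$ are integrated, and the size of $p$ plays no role.

\medskip \noindent
\textbf{$\star$ Theorem \ref{thm-bdry}: No blow-up at the boundary}

\medskip
Every solution satisfies $\int_{\pa\Omega} \pa_{\nu} u\, \pa_{\nu} v\, \nu\, dS = 0$, and $\pa_{\nu} u\, \pa_{\nu} v$ is positive.
If $x_0 \in \pa\Omega$, then almost all of the flux of $v$ leaves $\Omega$ near $x_0$, where $\nu$ is almost constant.
The identity can then hold only if $|\pa_{\nu} u|$ is much larger somewhere far from $x_0$ than somewhere near it.
The Hopf lemma rules this out.
We compare $u$ with the number $\int_{\Omega} v^p \mfd\, dx$, which is never evaluated and cancels at the end.
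For this reason the three ranges of $p$ need not be distinguished, and $\wtg$ does not appear.

\subsection{Related literature}
For the scalar equation, Theorem \ref{thm-main} goes back to Han \cite{H} and Rey \cite{R}.
Multi-bubble solutions of \eqref{eq-main} were constructed by Kim and Pistoia \cite{KP} and analyzed on convex domains by Kim and Moon \cite{KM}.

Several of our ingredients have earlier sources.
The splitting of $U_{\ep}^{q_{\ep}}$ above is from \cite{CK}, where it is used in weighted Lebesgue spaces.
The idea of excluding boundary blow-up by a Pohozaev identity for translations is from Choi \cite{C} and \cite{CK}, who apply it on small spheres.
The sign of the boundary term in this identity underlies the nonexistence theorem of Esteban and Lions \cite{EL}; see \cite{CHZ} for a recent use for the system in a half-space.
Kamburov and Sirakov \cite{KS} combined a quantitative Hopf lemma with the Pohozaev identity for dilations to bound the energy in planar star-shaped domains.
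Proving a scale-invariant bound first and improving it afterwards is a standard scheme \cite{DHR}; see also \cite{Ve} for entire solutions of systems.
The choice of a point in Lemma \ref{lem-small} is of the type used in \cite{PQS}.
Finally, once $x_0 \in \Omega$ is known, we follow the plan of Guerra \cite{G}.
The boundary integrals in Lemmas \ref{lem-Gid} and \ref{lem-wtg} come from \cite{BP, H, G}, and the regularity of $\wth$ from \cite{G, CK}. We include their proofs.

\subsection{Organization of the paper}
Section \ref{sec-green} collects the facts on $G$ and $\wtg$.
Section \ref{sec-pre} identifies the limit of the rescaled solutions and records the Pohozaev identities.
Theorems \ref{thm-dec}, \ref{thm-bdry} and \ref{thm-main} are proved in Sections \ref{sec-dec}, \ref{sec-bdry} and \ref{sec-main}, respectively.
Appendix \ref{sec-app} contains a local computation for $\wtg$.

\subsection{Notations}
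The following conventions are in force.

\medskip \noindent - $B(x,r)$ is the open ball with center $x$ and radius $r$, and $\nu$ is the outer unit normal.

\medskip \noindent - $\|\cdot\|_r$ is the norm of $L^r(\R^n)$.

\medskip \noindent - $\mcg f = \int_{\Omega} G(\cdot,y) f(y)\, dy$.

\medskip \noindent - $C$ and $c$ are positive constants that do not depend on $\ep$ or $k$.

\section{Green's function and its relatives}\label{sec-green}
\subsection{Green's function and its regular part}
For $x \ne y$ in $\Omega$, we have
\begin{gather}
0 < G(x,y) \le \Gamma(x-y), \qquad |\nabla_x G(x,y)| \le C|x-y|^{1-n}, \label{eq-G1} \\
G(x,y) + |\nabla_x G(x,y)| \le C\mfd(y)|x-y|^{-n}, \qquad G(x,y) \ge c\, \mfd(x) \mfd(y). \label{eq-G2}
\end{gather}
The upper bounds are in \cite[Theorem 3.3]{GW}. The lower bound is a quantitative Hopf lemma; see \cite{Z} or \cite[Lemma 3.2]{BC}.
Note that \eqref{eq-G1} holds with the same constant in every translate and dilate of $\Omega$.

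\begin{lem}\label{lem-hopf}
Let $f \ge 0$ be bounded, $w = \mcg f$ and $a = \int_{\Omega} f \mfd\, dx$. Then
\begin{equation}\label{eq-low}
w \ge c\,a\,\mfd \quad \text{in } \Omega, \qquad -\pa_{\nu} w \ge c\,a \quad \text{on } \pa\Omega.
\end{equation}
Moreover, for $x_0 \in \ovom$ and $\rho > 0$,
\begin{equation}\label{eq-up}
w + |\nabla w| \le C_{\rho} \Big(a + \sup_{\Omega \setminus B(x_0,\rho)} f\Big) \quad \text{in } \ovom \setminus B(x_0,2\rho).
\end{equation}
\end{lem}
\begin{proof}
The lower bound in \eqref{eq-G2} gives \eqref{eq-low}.
For \eqref{eq-up}, split the integral defining $w$, and use \eqref{eq-G2} for $y \in B(x_0,\rho)$ and \eqref{eq-G1} for the other $y$.
\end{proof}

\begin{lem}\label{lem-conv}
Let $x_0 \in \Omega$. Suppose that $f_k$ is bounded in $L^1(\Omega)$, that $f_k \to 0$ uniformly outside every ball centered at $x_0$, and that $\int_{\Omega} f_k\, dx \to \ell$.
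Then $\mcg f_k \to \ell\, G(\cdot,x_0)$ in $C^1_{\loc}(\ovom \setminus \{x_0\})$.
\end{lem}
\begin{proof}
Let $x$ range over a compact subset of $\ovom \setminus \{x_0\}$.
The functions $G(x,\cdot)$ and $\nabla_x G(x,\cdot)$ are harmonic and uniformly bounded in a fixed ball around $x_0$.
So on $B(x_0,\rho)$ they differ from their values at $x_0$ by $O(\rho)$.
By \eqref{eq-G1}, the contribution of $\Omega \setminus B(x_0,\rho)$ to $\mcg f_k$ and its gradient tends to zero uniformly.
Let $k \to \infty$ and then $\rho \to 0$.
\end{proof}

\begin{lem}\label{lem-Gid}
For $y \in \Omega$ and $G = G(\cdot,y)$,
\[\int_{\pa\Omega} (\pa_{\nu} G)^2\, \nu\, dS = \nabla \tau(y), \qquad \int_{\pa\Omega} (\pa_{\nu} G)^2\, (x-y) \cdot \nu\, dS = (n-2)\tau(y) > 0.\]
\end{lem}
\begin{proof}
The operators $\nabla_x + \nabla_y$ and $(x-y) \cdot \nabla_x + (n-2)$ annihilate $\Gamma(x-y)$.
Applied to $H$, they give harmonic functions of $x$ with boundary values $-(\pa_{\nu} G)\, \nu$ and $-(\pa_{\nu} G)\, (x-y) \cdot \nu$.
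Now use Poisson's formula $w(y) = -\int_{\pa\Omega} w\, \pa_{\nu} G\, dS$. The maximum principle gives $\tau > 0$.
\end{proof}

\subsection{The function $\wtg$ and its regular part $\wth$}
Let $p \in (\frac{2}{n-2}, \frac{n}{n-2})$, so that $s := (n-2)p-2$ and $t := n-(n-2)p$ are positive and $s+t = n-2$. As in \cite{CK}, we set
\begin{equation}\label{eq-wth}
\wth(x,y) = \begin{cases}
\gamma_1 |x-y|^{-s} - \wtg(x,y) &\text{if } t > 1,\\
\gamma_1 |x-y|^{-s} - \gamma_2 H(x,y) |x-y|^t - \wtg(x,y) &\text{if } t \le 1,
\end{cases}
\end{equation}
where $\gamma_1 = \frac{c_n^p}{st}$ and $\gamma_2 = -\frac{pc_n^{p-1}}{t(t+n-2)}$.

\begin{lem}\label{lem-wtg}
For $y \in \Omega$, the function $\wth(\cdot,y)$ is of class $C^1$ in $\Omega$, and $\tta(y) > 0$. With $G = G(\cdot,y)$ and $\wtg = \wtg(\cdot,y)$,
\[\int_{\pa\Omega} \pa_{\nu} \wtg\, \pa_{\nu} G\; \nu\, dS = \nabla_x \wth(x,y)|_{x=y}, \qquad
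\int_{\pa\Omega} \pa_{\nu} \wtg\, \pa_{\nu} G\; (x-y) \cdot \nu\, dS = \frac{n}{q_0+1}\, \tta(y).\]
\end{lem}
\noindent The proof is given in Appendix \ref{sec-app}. It concerns a fixed pole $y$, and no estimate as $y \to \pa\Omega$ is required.

\section{Preliminary results concerning blow-up}\label{sec-pre}
From \eqref{eq-pq} we obtain
\begin{gather}
\alpha_{\ep}(q_{\ep}+1) = \beta_{\ep}(p+1) = n + \sigma_{\ep}, \quad \text{where } \sigma_{\ep} := \frac{n^2\ep}{2-n\ep}, \label{eq-sigma} \\
\alpha_0 = \frac{n}{q_0+1} = \frac{(n-2)p-2}{p+1}, \qquad \beta_0 = \frac{n}{p+1}, \qquad \alpha_0 + \beta_0 = n-2. \label{eq-ab}
\end{gather}

The quotient $Q_0$ is invariant under translations and dilations, so $S$ is also its infimum over $C_c^{\infty}(\Omega) \setminus \{0\}$.
Hence $\limsup Q_{\ep}(u_{\ep}) \le S$. Since $Q_{\ep}(u_{\ep}) = m_{\ep}^{(pq_{\ep}-1)/(p(q_{\ep}+1))}$, this means that
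\begin{equation}\label{eq-energy}
\limsup_{\ep \to 0} m_{\ep} \le m.
\end{equation}
This is the only consequence of minimality that we use.

With $K = S^{-p/(p+1)}$, we also have
\begin{equation}\label{eq-HLS}
\|\Gamma * g\|_{q_0+1} \le K \|g\|_{\frac{p+1}{p}} \quad \text{and} \quad \|\Gamma * f\|_{p+1} \le K \|f\|_{\frac{q_0+1}{q_0}}.
\end{equation}
Indeed, the first inequality holds on the dense subspace $\Delta C_c^{\infty}(\R^n)$ by the definition of $S$, and it extends by the Hardy-Littlewood-Sobolev inequality. The second is its dual.

\begin{lem}\label{lem-limit}
Along a subsequence, $(U_{\ep},V_{\ep})$ converges locally uniformly in $\R^n$ to a pair of positive functions with
\begin{equation}\label{eq-int}
U_0 = \Gamma * V_0^p, \qquad V_0 = \Gamma * U_0^{q_0}, \qquad U_0(0) = 1 = \max U_0.
\end{equation}
Furthermore, $\lambda_{\ep} \mfd(x_{\ep}) \to \infty$, $\lambda_{\ep}^{\ep} \to 1$, $m_{\ep} \to m$ and
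\begin{equation}\label{eq-tail}
\lim_{R \to \infty} \limsup_{\ep \to 0} \int_{|x| > R} U_{\ep}^{q_{\ep}+1} dx = 0.
\end{equation}
\end{lem}
\begin{proof}
\textbf{Step 1}. We first extract a limit.
The maximum principle gives $M_{\ep} \le C (\max v_{\ep})^p \le CM_{\ep}^{pq_{\ep}}$. Since $pq_0 > 1$, it follows that $\lambda_{\ep} \ge c$.
By \eqref{eq-sigma} and \eqref{eq-energy},
\begin{equation}\label{eq-scaled}
\int_{\R^n} U_{\ep}^{q_{\ep}+1} dx = \int_{\R^n} V_{\ep}^{p+1} dx = \lambda_{\ep}^{-\sigma_{\ep}} m_{\ep} \le m + o(1).
\end{equation}
By \eqref{eq-G1}, we have in $\Omega_{\ep}$
\[U_{\ep} \le \Gamma * V_{\ep}^p, \quad V_{\ep} \le \Gamma * U_{\ep}^{q_{\ep}}, \quad
|\nabla U_{\ep}| \le C|\cdot|^{1-n} * V_{\ep}^p, \quad |\nabla V_{\ep}| \le C|\cdot|^{1-n} * U_{\ep}^{q_{\ep}}.\]
Both $(n-2)(p+1)$ and $(n-2)(q_0+1)$ exceed $n$.
So, by H\"older's inequality and \eqref{eq-scaled}, the region $|x-y| > R \ge 1$ contributes at most $CR^{-c}$ to each of these four convolutions.
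Taking $R = 1$ and using $U_{\ep} \le 1$, we see first that $V_{\ep} \le C$, and then that $U_{\ep}$ and $V_{\ep}$ are uniformly Lipschitz on $\R^n$.
A subsequence therefore converges locally uniformly to a pair $(U_0,V_0)$ with $U_0(0) = 1 = \max U_0$.
The same tail bound lets us pass to the limit in the first two inequalities:
\begin{equation}\label{eq-sub}
0 \le U_0 \le \Gamma * V_0^p, \qquad 0 \le V_0 \le \Gamma * U_0^{q_0}.
\end{equation}

\noindent \textbf{Step 2}. We show that equality holds in \eqref{eq-sub}.
By Fatou's lemma, $\|U_0\|_{q_0+1}^{q_0+1} \le m$, which is the same as $K^{p+1} \|U_0\|_{q_0+1}^{pq_0-1} \le 1$.
Hence \eqref{eq-sub} and \eqref{eq-HLS} give
\[\|U_0\|_{q_0+1} \le \|\Gamma * V_0^p\|_{q_0+1} \le K\|V_0\|_{p+1}^p \le K \|\Gamma * U_0^{q_0}\|_{p+1}^p \le K^{p+1} \|U_0\|_{q_0+1}^{pq_0} \le \|U_0\|_{q_0+1}.\]
All of these inequalities are thus equalities. As $U_0 \not\equiv 0$, we obtain \eqref{eq-int} and $\|U_0\|_{q_0+1}^{q_0+1} = m$.

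In particular, $U_0$ and $V_0$ are positive everywhere.
Since $U_{\ep}$ vanishes outside $\Omega_{\ep}$, each ball lies in $\Omega_{\ep}$ for small $\ep$. That is, $\lambda_{\ep}\mfd(x_{\ep}) \to \infty$, and so $\lambda_{\ep} \to \infty$.
By Fatou's lemma again, the integrals in \eqref{eq-scaled} converge to $m = \|U_0\|_{q_0+1}^{q_0+1}$.
This implies \eqref{eq-tail} and, with \eqref{eq-energy}, that $m_{\ep} \to m$ and $\lambda_{\ep}^{\sigma_{\ep}} \to 1$.
\end{proof}

We next recall the Pohozaev identities of \cite{M, V}.
Suppose that $u, v > 0$ satisfy $-\Delta u = v^p$ and $-\Delta v = \chi u^q$ in an open set, where $\chi \in \{0,1\}$. For a vector field $X$, put
\[\mcp(X) = (X \cdot \nabla v) \nabla u + (X \cdot \nabla u) \nabla v - (\nabla u \cdot \nabla v) X + \Big(\frac{v^{p+1}}{p+1} + \chi \frac{u^{q+1}}{q+1}\Big) X.\]
For fixed $e, y \in \R^n$, let $\mct = \mcp(e)$ and $\mcd = \mcp(x-y) + \beta_0 v \nabla u + \alpha_0 u \nabla v$. Differentiating and using \eqref{eq-ab}, we find
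\begin{equation}\label{eq-div}
\operatorname{div} \mct = 0, \qquad \operatorname{div} \mcd = \chi \Big(\frac{n}{q+1} - \frac{n}{q_0+1}\Big) u^{q+1}.
\end{equation}
If $u = v = 0$ on $\pa\Omega$, then on $\pa\Omega$
\begin{equation}\label{eq-flux}
\mct \cdot \nu = \pa_{\nu} u\, \pa_{\nu} v\; e \cdot \nu, \qquad \mcd \cdot \nu = \pa_{\nu} u\, \pa_{\nu} v\; (x-y) \cdot \nu.
\end{equation}
The divergence theorem now gives the following.

\begin{lem}\label{lem-poho}
For any $p, q > 0$, every solution of \eqref{eq-main} satisfies
\begin{equation}\label{eq-poho1}
\int_{\pa\Omega} \pa_{\nu} u\, \pa_{\nu} v\; \nu\, dS = 0.
\end{equation}
Moreover, for every $y \in \R^n$,
\begin{equation}\label{eq-poho2}
\int_{\pa\Omega} \pa_{\nu} u_{\ep}\, \pa_{\nu} v_{\ep}\; (x-y) \cdot \nu\, dS = n \ep m_{\ep}.
\end{equation}
\end{lem}

\section{Proof of Theorem \ref{thm-dec}}\label{sec-dec}
We work along the subsequence of Lemma \ref{lem-limit}, and drop the index $\ep$ from $U$, $V$, $q$, $\alpha$, $\beta$, $\sigma$ and $\lambda$.
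Being extended by zero, the functions $U$ and $V$ satisfy $-\Delta U \le V^p$ and $-\Delta V \le U^q$ in $\R^n$ in the sense of distributions.
We will use the mean value inequality: if $w$ is continuous and $-\Delta w \le \Lambda$ in $B(x,r)$ for a constant $\Lambda \ge 0$, then
\begin{equation}\label{eq-mean}
w(x) \le \frac{1}{|B(x,r)|} \int_{B(x,r)} w\, dy + \Lambda r^2.
\end{equation}

\begin{lem}\label{lem-small}
For each $\eta \in (0,1)$ there is $R > 0$ such that, for all small $\ep$,
\[U(x) \le (\eta/|x|)^{\alpha} \quad \text{whenever } |x| \ge R.\]
\end{lem}
\begin{proof}
It suffices to find $R$ such that $(|x|-R)_+^{\alpha}\, U(x) \le (2\eta)^{\alpha}$ in $\R^n$ for small $\ep$.
Indeed, the claim then holds with $4\eta$ and $2R$ in place of $\eta$ and $R$.

Let $y$ be a maximum point of $(|x|-R)_+^{\alpha}\, U(x)$, put $\mu = U(y)^{1/\alpha}$, and suppose that $\mu(|y|-R) > 2\eta$. The functions
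\[\widehat{U}(x) = \mu^{-\alpha} U(y + \mu^{-1}x), \qquad \widehat{V}(x) = \mu^{-\beta} V(y + \mu^{-1}x)\]
satisfy the same differential inequalities as $U$ and $V$, and $\widehat{U}(0) = 1$.
If $|x| < \eta$, then $|y+\mu^{-1}x| - R \ge \frac{1}{2}(|y|-R)$. By the choice of $y$, it follows that $\widehat{U} \le 2^{\alpha}$ in $B(0,\eta)$.
Also, $y \in \Omega_{\ep}$ gives $\mu \ge c\eta/\lambda$, so $\mu^{-\sigma} \le 2$ for small $\ep$ by Lemma \ref{lem-limit}. Therefore
\[\int_{\R^n} \widehat{V}^{p+1} dx \le C \quad \text{and} \quad \int_{B(0,\eta)} \widehat{U}^{q+1} dx \le 2\int_{|x| > R} U^{q+1} dx.\]
Applying \eqref{eq-mean} to $\widehat{V}$ on balls of radius $\eta/2$, we get $\widehat{V}^p \le C_{\eta}$ in $B(0,\eta/2)$, with $C_{\eta}$ independent of $R$.
Applying it to $\widehat{U}$, we then get
\[1 \le \bigg(\frac{2}{|B(0,r)|} \int_{|x| > R} U^{q+1} dx\bigg)^{\frac{1}{q+1}} + C_{\eta} r^2 \quad \text{for } 0 < r < \eta/2.\]
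Fix $r$ with $C_{\eta}r^2 \le \frac{1}{2}$. By \eqref{eq-tail}, there is $R$ for which this inequality fails for all small $\ep$. This $R$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dec}]
We have $(n-2)q_0 \ge n+2$ and $((n-2)p-2)q_0 = n+2p+2$. So we can fix $\theta$ with
\[\frac{n+1}{q_0} < \theta < \min\{n-2,\, (n-2)p-2\}.\]
Then both $\theta$ and $\kappa := (\theta+2)/p$ lie in $(0,n-2)$. Recall that
\begin{equation}\label{eq-power}
\Gamma * |\cdot|^{-\gamma-2} = \frac{|\cdot|^{-\gamma}}{\gamma(n-2-\gamma)} \quad \text{for } 0 < \gamma < n-2.
\end{equation}

Let $N = \sup |x|^{\theta} U(x)$, which is finite because $U$ has compact support, and take $\eta$ and $R$ as in Lemma \ref{lem-small}.
Since $\alpha(q - \frac{1}{p}) = 2 + \frac{2}{p}$, we have for $|x| \ge R$
\[U^q = U^{q-\frac{1}{p}}\, U^{\frac{1}{p}} \le (\eta/|x|)^{2+\frac{2}{p}} (N|x|^{-\theta})^{\frac{1}{p}} = \eta^{2+\frac{2}{p}} N^{\frac{1}{p}} |x|^{-\kappa-2}.\]
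As $U \le 1$, it follows that
\[U^q \le \Lambda |x|^{-\kappa-2} \quad \text{in } \R^n, \quad \text{where } \Lambda := R^{\kappa+2} + \eta^{2+\frac{2}{p}} N^{\frac{1}{p}}.\]
By \eqref{eq-power}, we get $V \le \Gamma * U^q \le C\Lambda|x|^{-\kappa}$. Thus $V^p \le C\Lambda^p|x|^{-\theta-2}$, and $U \le \Gamma * V^p \le C\Lambda^p |x|^{-\theta}$. Consequently,
\[N \le C\big(R^{(\kappa+2)p} + \eta^{2p+2} N\big)\]
with $C$ depending only on $n$, $p$ and $\theta$. Choosing $\eta$ small, we conclude that $N$ is bounded as $\ep \to 0$.
Since $\theta q > n+1$ for small $\ep$, this proves the first estimate in \eqref{eq-dec}.

Now let $Z_{\ep} = \Gamma * U_{\ep}^{q_{\ep}}$, so that $V_{\ep} \le Z_{\ep} \le C$ and $Z_0 = V_0$. We claim that
\begin{equation}\label{eq-Z}
|x|^{n-2} Z_{\ep}(x) - c_n \int_{\R^n} U_{\ep}^{q_{\ep}} dy \to 0 \quad \text{as } |x| \to \infty,
\end{equation}
uniformly in $\ep$, including $\ep = 0$. Indeed, the left-hand side is bounded in absolute value by
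\[C\int_{\R^n} \big| |x|^{n-2} \Gamma(x-y) - c_n \big|\, (1+|y|)^{-n-1} dy.\]
The ball $|y-x| < |x|/2$ contributes $O(|x|^{-1})$, and the rest tends to zero by dominated convergence.
The second estimate in \eqref{eq-dec} follows from \eqref{eq-Z}.
\end{proof}

By \eqref{eq-int} and \eqref{eq-dec}, the pair $(U_0,V_0)$ solves \eqref{eq-entire}. By dominated convergence and \eqref{eq-Z},
\begin{equation}\label{eq-AL}
\int_{\R^n} U_{\ep}^{q_{\ep}} dx \to A \in (0,\infty) \quad \text{and} \quad L = c_nA.
\end{equation}

\section{Proof of Theorem \ref{thm-bdry}}\label{sec-bdry}
Suppose that $x_0 \in \pa\Omega$. Let $e = \nu(x_0)$, and fix $\rho > 0$ so small that
\[e \cdot \nu \ge \tfrac{1}{2} \quad \text{on } \Sigma := \pa\Omega \cap B(x_0,4\rho).\]
We drop the index $k$ and set
\[a = \int_{\Omega} u^q \mfd\, dx, \qquad b = \int_{\Omega} v^p \mfd\, dx.\]

By (ii) and \eqref{eq-up},
\begin{equation}\label{eq-va}
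v + |\nabla v| \le Ca \quad \text{in } \ovom \setminus B(x_0,2\rho).
\end{equation}
By \eqref{eq-low}, we have $v \ge ca\mfd$ in $\Omega$, and hence $b \ge ca^p$.
So \eqref{eq-va} gives $v^p \le Cb$ outside $B(x_0,2\rho)$. Lemma \ref{lem-hopf}, applied to $u = \mcg(v^p)$, now shows that
\begin{equation}\label{eq-ub}
|\pa_{\nu} u| \le Cb \quad \text{on } \pa\Omega \setminus \Sigma, \qquad |\pa_{\nu} u| \ge cb \quad \text{on } \pa\Omega.
\end{equation}
Both $\pa_{\nu} u$ and $\pa_{\nu} v$ are negative. Therefore \eqref{eq-poho1}, \eqref{eq-va} and \eqref{eq-ub} yield
\[\frac{cb}{2} \int_{\Sigma} |\pa_{\nu} v|\, dS \le \int_{\Sigma} \pa_{\nu} u\, \pa_{\nu} v\; e \cdot \nu\, dS
= -\int_{\pa\Omega \setminus \Sigma} \pa_{\nu} u\, \pa_{\nu} v\; e \cdot \nu\, dS \le Cab.\]
We cancel $b$ and use \eqref{eq-va} once more on $\pa\Omega \setminus \Sigma$ to obtain
\[\int_{\Omega} u^q dx = \int_{\pa\Omega} |\pa_{\nu} v|\, dS \le Ca = C\int_{\Omega} u^q \mfd\, dx.\]
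But (i) implies that $\int_{\Omega} u^q \mfd\, dx \big/ \int_{\Omega} u^q dx \to \mfd(x_0) = 0$. This contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}
We keep the subsequence of Lemma \ref{lem-limit} and assume in addition that $x_{\ep} \to x_0 \in \ovom$. We know that $M_{\ep} \to \infty$.
Since $\lambda_{\ep}^{\ep} \to 1$, replacing $(\alpha_{\ep}, \beta_{\ep})$ by $(\alpha_0,\beta_0)$ in a power of $\lambda_{\ep}$ only produces a factor $1+o(1)$.
Thus \eqref{eq-dec} and \eqref{eq-AL} read, in the original variables,
\begin{equation}\label{eq-orig}
M_{\ep} u_{\ep}^{q_{\ep}} \le \frac{C\lambda_{\ep}^{-1}}{|x-x_{\ep}|^{n+1}}, \qquad M_{\ep} v_{\ep} \le \frac{C}{|x-x_{\ep}|^{n-2}}, \qquad M_{\ep} \int_{\Omega} u_{\ep}^{q_{\ep}} dx \to A.
\end{equation}
In particular, $u_{\ep} \to 0$ in $C_{\loc}(\ovom \setminus \{x_0\})$.

\medskip \noindent \textbf{Step 1: The point $x_0$ is interior.}
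Hypothesis (i) of Theorem \ref{thm-bdry} follows from \eqref{eq-orig}.
Since $\lambda_{\ep}\mfd(x_{\ep}) \to \infty$, we have $\mfd \ge \lambda_{\ep}^{-1}$ in $B(x_{\ep},\lambda_{\ep}^{-1})$. Hence
\[M_{\ep} \int_{\Omega} u_{\ep}^{q_{\ep}} \mfd\, dx \ge \lambda_{\ep}^{-1} \int_{B(0,1)} U_{\ep}^{q_{\ep}} dx \ge c\lambda_{\ep}^{-1}.\]
Together with the first estimate in \eqref{eq-orig}, this gives (ii). So $x_0 \in \Omega$.

\medskip \noindent \textbf{Step 2: Proof of (3).}
All limits of functions in this step are in $C^1_{\loc}(\ovom \setminus \{x_0\})$ unless stated otherwise.
Lemma \ref{lem-conv} with $f = M_{\ep}u_{\ep}^{q_{\ep}}$ gives $M_{\ep}v_{\ep} \to A\,G(\cdot,x_0)$.

Let $p < \frac{n}{n-2}$. The functions $f_{\ep} = (M_{\ep}v_{\ep})^p - A^pG^p(\cdot,x_0)$ tend to zero uniformly outside every ball centered at $x_0$.
By \eqref{eq-orig}, $\int_{B(x_0,\rho)} |f_{\ep}|\, dx \le C\rho^{n-(n-2)p}$, so they also tend to zero in $L^1(\Omega)$.
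Lemma \ref{lem-conv} gives $M_{\ep}^pu_{\ep} - A^p\wtg(\cdot,x_0) = \mcg f_{\ep} \to 0$.

Let $p \ge \frac{n}{n-2}$. We claim that
\begin{equation}\label{eq-Vp}
\int_{\R^n} V_{\ep}^p dx = \begin{cases}
\|V_0\|_p^p + o(1) &\text{if } p > \frac{n}{n-2},\\
\big(|\Sph^{n-1}| L^p + o(1)\big) \log \lambda_{\ep} &\text{if } p = \frac{n}{n-2}.
\end{cases}
\end{equation}
The first line follows from \eqref{eq-dec} and dominated convergence.
For the second, note that $B(0,c\lambda_{\ep}) \subset \Omega_{\ep} \subset B(0,C\lambda_{\ep})$ by Step 1.
So \eqref{eq-Z} and \eqref{eq-AL} give $\int_{\Omega_{\ep}} Z_{\ep}^p dx = (|\Sph^{n-1}|L^p + o(1)) \log \lambda_{\ep}$.
The difference $Z_{\ep} - V_{\ep}$ is harmonic in $\Omega_{\ep}$ and is $O(\lambda_{\ep}^{2-n})$ on $\pa\Omega_{\ep}$, hence in all of $\Omega_{\ep}$.
Its norm in $L^p(\Omega_{\ep})$ is therefore bounded, and \eqref{eq-Vp} follows.

Put $I_{\ep} = \int_{\Omega} v_{\ep}^p dx = \lambda_{\ep}^{\beta_{\ep}p-n} \int_{\R^n} V_{\ep}^p dx$. By \eqref{eq-ab},
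\begin{equation}\label{eq-I}
M_{\ep}^{\frac{n}{(n-2)p-2}} I_{\ep} = (1+o(1)) \int_{\R^n} V_{\ep}^p dx, \qquad
M_{\ep}^p I_{\ep} = (1+o(1)) \lambda_{\ep}^{(n-2)p-n} \int_{\R^n} V_{\ep}^p dx.
\end{equation}
The last quantity tends to infinity by \eqref{eq-Vp}, while $M_{\ep}v_{\ep}$ stays bounded away from $x_0$.
So Lemma \ref{lem-conv} applies to $v_{\ep}^p/I_{\ep}$, and $u_{\ep}/I_{\ep} \to G(\cdot,x_0)$.
The remaining limits in (3) follow from \eqref{eq-Vp} and \eqref{eq-I}, because $\log M_{\ep} = (\frac{n-2}{p+1} + o(1)) \log \lambda_{\ep}$ when $p = \frac{n}{n-2}$.

\medskip \noindent \textbf{Step 3: Proof of (1) and (2).}
The convergence in Step 2 holds up to $\pa\Omega$, so we can pass to the limit in \eqref{eq-poho1} and in \eqref{eq-poho2} with $y = x_0$. Recall that $m_{\ep} \to m$.

If $p < \frac{n}{n-2}$, we multiply both identities by $M_{\ep}^{p+1}$. Lemma \ref{lem-wtg} gives
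\[\nabla_x \wth(x,x_0)|_{x = x_0} = 0 \quad \text{and} \quad nm\, \ep M_{\ep}^{p+1} \to \frac{n}{q_0+1}\, A^{p+1} \tta(x_0) > 0.\]
If $p \ge \frac{n}{n-2}$, we multiply them by $M_{\ep}/I_{\ep}$. Lemma \ref{lem-Gid} gives
\[\nabla \tau(x_0) = 0 \quad \text{and} \quad nm\, \ep M_{\ep}/I_{\ep} \to (n-2) A\, \tau(x_0) > 0.\]
Inserting \eqref{eq-I} and \eqref{eq-Vp} into the last limit, we obtain the first two lines of (2). \qed

\appendix
\section{The function $\wtg$ near its pole (Proof of Lemma \ref{lem-wtg})}\label{sec-app}
We may assume that $y = 0$. Write $r = |x|$, $\omega = x/r$, $h = H(\cdot,0)$ and $\tau_0 = h(0)$, and regard $\Gamma$ as a function of $r$.

\medskip \noindent \textbf{Regularity.}
Let $\Psi = \gamma_1 r^{-s} - \gamma_2 \tau_0 r^t$ and $W = \Psi - \wtg$.
The constants $\gamma_1$ and $\gamma_2$ are such that $-\Delta \Psi = \Gamma^p - p\tau_0\Gamma^{p-1}$, and this holds in the sense of distributions because $s < n-2$.
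Since $h - \tau_0 = O(r)$ and $1/\Gamma = O(r)$, Taylor's formula gives
\[-\Delta W = \Gamma^p - p\tau_0\Gamma^{p-1} - (\Gamma-h)^p = O(r\Gamma^{p-1}) = O(r^{t-1}) \quad \text{near } 0.\]
As $t > 0$, the right-hand side lies in $L^{\ell}$ for some $\ell > n$. Hence $W \in C^1(\Omega)$.
The difference $\wth(\cdot,0) - W$ equals $\gamma_2\tau_0r^t$ if $t > 1$, and $-\gamma_2(h-\tau_0)r^t$ if $t \le 1$.
In both cases it is of class $C^1$ and vanishes at $0$ together with its gradient. So $\wth(\cdot,0) \in C^1(\Omega)$ and
\[W(0) = \tta(0), \qquad \nabla W(0) = \nabla_x \wth(x,0)|_{x=0}.\]
The function $\gamma_1r^{-s} - \wtg$ is continuous, positive on $\pa\Omega$, and superharmonic because $G \le \Gamma$. Its value at $0$ is $\tta(0)$, which is thus positive.

\medskip \noindent \textbf{The boundary integrals.}
Form the fields $\mct$ and $\mcd$ of Section \ref{sec-pre} with $(u,v) = (\wtg,G)$ and $\chi = 0$. By \eqref{eq-div}, they are divergence free in $\Omega \setminus \{0\}$.
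By \eqref{eq-flux}, the $e$-component of the first integral in the lemma and the second integral equal the fluxes of $\mct$ and $\mcd$ through $\pa B(0,r)$, for every small $r$.
As $r \to 0$,
\[\nabla G = \Gamma'\omega + O(1), \quad \nabla \wtg = \Psi'\omega - \nabla W = O(r^{-s-1}), \quad G^{p+1} = (\Gamma-\tau_0)^{p+1} + O(r^{-s-1}).\]
Here $-\Gamma' = 1/|\pa B(0,r)|$, and $r^{-s-1} = o(r^{1-n})$.

For the first field, these expansions give
\[\mct \cdot \omega = \Big(\Gamma'\Psi' + \frac{(\Gamma-\tau_0)^{p+1}}{p+1}\Big)\, e \cdot \omega - \Gamma'\, e \cdot \nabla W + o(r^{1-n}).\]
The first term is odd in $\omega$. So the flux of $\mct$ is $e \cdot \nabla W(0)$, which proves the first identity.

For the second field, they give
\[\mcd \cdot \omega = (r\Gamma' + \beta_0\Gamma)\, \pa_r \wtg + \alpha_0 \Gamma' \wtg + \frac{r\Gamma^{p+1}}{p+1} + o(r^{1-n}).\]
We insert $\wtg = \gamma_1r^{-s} - \tta(0) + o(1)$ and $\pa_r\wtg = -s\gamma_1r^{-s-1} + o(r^{-1})$.
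The flux of $\mcd$ is then $\gamma_3r^{-s} + \alpha_0\tta(0) + o(1)$ for some constant $\gamma_3$.
Since it does not depend on $r$, we must have $\gamma_3 = 0$, and the flux equals $\alpha_0\tta(0) = \frac{n}{q_0+1}\tta(0)$. \qed

\end{document}
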